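\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\nwst}{\textsc{NodeWeightedSteinerTree}}
\newcommand{\nwsf}{\textsc{NodeWeightedSteinerForest}}

\title{Tight Bounds for Node-Weighted Steiner Problems in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the competitive ratio of random order \nwst{}, \nwsf{} and their prize-collecting versions, for every number $n$ of nodes and $k$ of requests. For $k\le\poly(n)$ the ratio is
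\[
\Theta\left(\min\left\{k,\ \frac{\log n}{\log(2+\log n/\log k)}\right\}\right),
\]
and it is attained in polynomial time. This improves the $O(\log n)$ bound of Koutsoutis, Lerner, Levin and Yu whenever $k=n^{o(1)}$, and it removes the $\log^2k$ term from their prize-collecting bound.

When requests may repeat and $k\ge n$, the ratio is $\Theta(\min\{\sqrt{\log n\log k},\log^2n\})$. Under a complexity assumption, the best ratio in polynomial time is instead $\Theta(\min\{\log k,\log^2n\})$. Our constructions also give a tight unconditional $\Omega(\log^2n)$ lower bound for randomized algorithms in adversarial order, already for \textsc{SetCover}.
\end{abstract}

\section{Introduction}

An instance of \nwsf{} consists of an $n$-node graph $G=(V,E)$ with costs $c_v\ge0$ and $k$ requests, each a pair of terminals. We must buy a cheap set of nodes whose induced subgraph connects every pair. In \nwst{} all pairs share a root. In the \emph{prize-collecting} version each request also carries a penalty, which may be paid instead of connecting it. Online, the graph is known, the requests arrive one at a time, and each must be served irrevocably. In the \emph{random order} model an adversary fixes the requests, which are then shuffled uniformly.

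Koutsoutis, Lerner, Levin and Yu \cite{KLLY26} recently gave an $O(\log n)$-competitive algorithm for random order \nwsf{}. They left two gaps. First, the best lower bound when $k$ is much smaller than $n$ was $\Omega(\log n/\log\log n)$, inherited from the same gap for random order \textsc{SetCover} \cite{GKL21}. Second, their ratio with penalties is $O(\log n+\log^2k)$, and they asked whether it can be improved. With penalties it is natural for a pair to be requested many times, so $k$ need not be polynomial in $n$.

\subsection{Our Results}

We close both gaps. For $n,k\ge2$ define
\[
\varphi(n,k):=\frac{\ln n}{\ln(2+\ln n/\ln k)} .
\]
Our algorithms are randomized and know neither $k$ nor the optimal cost. Our lower bounds concern instances with at most $n$ nodes and at most $k$ requests, and hold even if $k$ is known.

\begin{theorem}\label{thm:main}
Random order prize-collecting \nwsf{} admits a polynomial-time algorithm with competitive ratio $O(\alpha_{\poly}(n,k))$, where
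\[
\alpha_{\poly}(n,k):=\min\{k,\ \varphi(n,k)+\ln k,\ \ln^2n\}.
\]
For $k\le\poly(n)$ this is $O(\min\{k,\varphi(n,k)\})$. Every algorithm, regardless of running time, has ratio $\Omega(\min\{k,\varphi(n,k)\})$, even for \nwst{} with distinct terminals.
\end{theorem}

Distinct pairs number at most $n^2$, so this settles the whole setting of the main theorem of \cite{KLLY26}. As in that paper, the guarantee holds against the LP optimum, and the algorithm uses $\tilde O(k|E|)$ operations. One might hope that $O(\log n)$ remains possible for every $k$. Our second theorem refutes this and identifies the correct bound.

\begin{theorem}\label{thm:all}
Allow requests to repeat. For all $n,k\ge2$, the optimal random order competitive ratio of \nwst{} and of \nwsf{}, with or without penalties, is $\Theta(\alpha(n,k))$, where
\[
\alpha(n,k):=\min\{k,\ \varphi(n,k)+\sqrt{\ln n\ln k},\ \ln^2n\}.
\]
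\end{theorem}

The algorithm behind Theorem~\ref{thm:all} may take exponential time when $k$ is superpolynomial. This appears to be necessary: Proposition~\ref{prop:hard} shows that $\alpha_{\poly}$ is optimal for polynomial-time algorithms unless $\mathsf{NP}\subseteq\mathsf{BPTIME}(n^{O(\log n)})$. The table lists the main regimes, with $\epsilon>0$ fixed.

\begin{center}
\begin{tabular}{lcc}
\toprule
Number of requests & Optimal ratio & Polynomial time\\
\midrule
$k\le\log n/\log\log n$ & $k$ & same\\
$\log n/\log\log n\le k\le2^{(\log n)^{1-\epsilon}}$ & $\log n/\log\log n$ & same\\
$k=n^{\Theta(1)}$ & $\log n$ & same\\
$n\le k\le2^{\log^3n}$ & $\sqrt{\log n\log k}$ & $\min\{\log k,\log^2n\}$\\
$k\ge2^{\log^3n}$ & $\log^2n$ & same\\
\bottomrule
\end{tabular}
\end{center}

The last row has a consequence for adversarial order.

\begin{corollary}\label{cor:adv}
In adversarial order, every randomized algorithm for \nwst{} has competitive ratio $\Omega(\log^2n)$ against an oblivious adversary. The same holds for unweighted \textsc{SetCover} on a known system with at most $n$ sets and $n$ elements.
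\end{corollary}

This matches the upper bounds of \cite{BEV25,AAABN09}. For polynomially related numbers of sets and elements, it removes the $\log\log n$ loss from the recent lower bound of Levin \cite{Lev26}.

\subsection{Techniques and Overview}

Section~\ref{sec:red} reduces the Steiner problem to a covering problem. A request produces one \emph{task} for each terminal and distance scale. A task is covered by buying an expensive node near its terminal, which we call a \emph{hub}. Clients of this general kind appear in the facility location reductions of \cite{HLP17,BEV25}, and hubs play the role of the shortcut nodes of \cite{KLLY26}. What is different here is that the tasks do not depend on our purchases, and that all scales are handled at once. In \cite{KLLY26}, a request with a small penalty may need $\log k$ successive shortcuts, which causes the $\log^2k$ term. Here each task needs one hub. We also use two familiar devices: random activation as in Meyerson's facility location algorithm \cite{Mey01}, and charging paths to merges of components as in Berman and Coulston \cite{BC97}.

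Section~\ref{sec:poly} chooses hubs by the \textsc{LearnOrCover} method of Gupta, Kehne and Levin \cite{GKL21}. We update only on tasks with fractional coverage below $1/D$, and then we multiply by a factor as large as $D$, much as in Littlestone's Winnow \cite{Lit88}. Learning costs $\log n/\log D+\log k$ and covering costs $D\log k$. Balancing the two gives $\varphi(n,k)+\log k$.

Section~\ref{sec:rep} treats very long inputs. Rounding at rate $\ell$ costs $\ell\log n$ and leaves a task uncovered with probability $e^{-\ell}$. That lets us wait until the number of arrivals has grown by a factor $2^\ell$ before buying another integral solution learned from the past. The total is $\ell\log n+(\log k)/\ell$. Hebbar et al.\ \cite{HKLNP26} pair truncated rounding with a single sample in this way. To pay for learning only once over all samples, we use a version of hierarchical exponential weights \cite{CGGG17}.

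The lower bounds in Section~\ref{sec:lb} use the binary tree product of Korman \cite{Kor04}, in the inner/outer form used by Levin \cite{Lev26}. Geometric multiplicities keep the phases in order, as in \cite{GKL21,DN26}. In Levin's product a set specifies a separate choice for every phase, and this loses a $\log\log n$ factor. We avoid the loss by encoding the secrets of many phases together, using the two-server private information retrieval scheme of Chor, Goldreich, Kushilevitz and Sudan \cite{CGKS98}.

\subsection{Related Work}

Offline, Klein and Ravi \cite{KR95} gave an $O(\log k)$ approximation for \nwsf{}. In adversarial order, the work of \cite{NPS11,HLP17} led to the $O(\log n\log k)$-competitive algorithm of Borst, Eli\'a\v{s} and Venzin \cite{BEV25}. They allow penalties and also obtain $O(\log^2n)$ for all $k$, so that term of Theorem~\ref{thm:main} is not new. We reprove it in a few lines.

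For random order \textsc{SetCover} with $m$ sets and $k$ elements, \cite{GKL21} proved an $O(\log mk)$ upper bound and lower bounds of $\Omega(\log k)$ and $\Omega(\log m/\log\log m)$. The upper bound was extended to non-metric facility location in \cite{GKL24} and derived from regret bounds in \cite{GMR25}.

Korman \cite{Kor04} proved an $\Omega(\log m\log k)$ adversarial order lower bound for polynomial-time algorithms, assuming $\mathsf{NP}\not\subseteq\mathsf{BPP}$. Doron-Arad and Naor \cite{DN26} gave unconditional lower bounds polynomial in $m$, in both arrival models, using exponentially many elements. Levin \cite{Lev26} then proved $\Omega(\log m\log k/(\log\log m+\log\log k))$ unconditionally in adversarial order, for a wide range of $m$ and $k$.

\section{Preliminaries}

\paragraph{Assumptions on $G$.}
A request is a triple $u=(s_0,s_1,\pi_u)$ with $s_0\ne s_1$ and $\pi_u\in[0,\infty]$. We attach a leaf of cost zero to every node and move the requests to these leaves. Thus terminals are free, and $n$ only doubles. The set $F$ of purchased nodes contains all nodes of cost zero from the start.

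\paragraph{Distances.}
Let $d(a,b)$ be the least total node cost of an $a$--$b$ path, and let $d(u):=d(s_0,s_1)$. Let $d^\circ(a,v):=d(a,v)-c_v$, which leaves out the last node. The distance $d_F$ counts only nodes outside $F$. ``Connected'' and ``component'' always refer to $G[F]$. We write $x(S):=\sum_{v\in S}x_v$.

\paragraph{LP Relaxation.}
With $P$ ranging over the paths between the terminals of $u$, the standard relaxation is
\[
\min\ \sum_vc_vx_v+\sum_u\pi_uz_u
\quad\text{s.t.}\quad
z_u+\sum_Pf_{u,P}\ge1,\quad \sum_{P\ni v}f_{u,P}\le x_v,\quad x,z,f\ge0,
\]
where $z_u=0$ if $\pi_u=\infty$. Call its value $\lp$, and the integral optimum $\opt$. Every feasible solution satisfies
\begin{equation}\label{eq:single}
(1-z_u)\,d(u)\le\sum_vc_vx_v .
\end{equation}
So serving one request \emph{greedily}, at cost $\min\{\pi_u,d(u)\}$, costs at most $\lp$. In particular, greedy is $k$-competitive.

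\paragraph{Known Parameters.}
Appendix~\ref{sec:double} shows that we may assume we are given $K\ge\max\{k,2\}$ and a bound $\beta>0$ on the optimum. We fix, for the analysis only, a feasible solution $(x^*,z^*,f^*)$ of cost at most $\beta$. The request of round $t$ is $u_t$.

\section{From Steiner Forest to Hub Selection}\label{sec:red}

Everything in this section holds for any arrival order.

\subsection{The Algorithm}

Let $J:=\min\{K,n\}$. The \emph{scales} are the numbers $\beta2^{-i}$ for $0\le i\le\lceil\log_2J\rceil$. There are $L=O(\log J)$ of them, and the smallest is $r_{\min}\le\beta/J$.

A request $u$ has a \emph{task} $\tau=(a,r)$ for each of its terminals $a$ and each scale $r$ with $3r<d(u)$. The weight and the candidate hubs of this task are
\[
w_\tau:=\min\{\pi_u,r\},\qquad \Gamma_\tau:=\{v: c_v\ge r,\ d^\circ(a,v)\le r\}.
\]
We write $r_\tau$ for its scale. Summing geometric series, the tasks of one request satisfy
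\begin{equation}\label{eq:geo}
\sum_\tau w_\tau\le4\beta,\qquad\sum_{\tau:\,v\in\Gamma_\tau}w_\tau\le4c_v\quad\text{for all }v.
\end{equation}

When $u$ arrives we draw $\xi$ uniformly from $(0,1]$, and call its tasks of scale $r\le\pi_u/\xi$ \emph{active}. Thus $\tau$ is active with probability $w_\tau/r_\tau$. Let $T_r$ be the set of terminals that had an active task of scale $r$ in an earlier round.

A \emph{hub rule} buys nodes between rounds, based on the past and on its own coins. Let $H$ be the set of hubs bought so far. At the start of a round, a task $\tau=(a,r)$ of the current or a future request is called
\begin{itemize}
\item \emph{new} if $d(a,T_r)>3r$;
\item \emph{open} if it is new and $\Gamma_\tau\cap H=\emptyset$.
\end{itemize}
Both properties can be lost over time but never regained. Both are decided before the coin $\xi$ of the round is drawn. Newness does not depend on the hub rule.

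Finally, the set $A_r$ of \emph{anchors} at scale $r$ consists of all hubs of cost at least $r$, together with the terminals added in line 1 below.

\begin{algorithm}[ht]
\caption{\textsc{Connect}$(u)$}\label{alg:connect}
\begin{algorithmic}[1]
\State For every open active task $(a,r)$ of $u$, add $a$ to $A_r$.
\For{each terminal $a$ of $u$}
  \For{each task $(a,r)$, in increasing order of $r$}
    \If{$d_F(a,A_r)\le3r$} buy a $d_F$-shortest path from $a$ to $A_r$.
    \Else\ declare $a$ \emph{blocked} and leave the inner loop.
    \EndIf
  \EndFor
\EndFor
\If{neither terminal is blocked and $d(u)\le6\beta$} buy a $d_F$-shortest $s_0$--$s_1$ path.
\Else\ pay $\pi_u$.
\EndIf
\end{algorithmic}
\end{algorithm}

\subsection{The Analysis}

Let $W$ be the total weight of the tasks that are open when their request arrives. The first lemma says that a hub rule only has to keep $c(H)$ and $W$ small.

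\begin{lemma}\label{lem:connect}
For every hub rule, the expected total cost is at most $25\,\E[c(H)]+13\,\E[W]+8\beta$.
\end{lemma}

\begin{proof}
We show by induction over the rounds that every terminal in $T_r$ is connected to $A_r$. Consider a task $(a,r)$ of the current request.
\begin{itemize}
\item If it is not new, then $d_F(a,A_r)\le d(a,T_r)\le3r$ by induction.
\item If it is new but not open, then $\Gamma_\tau$ contains a hub. This hub lies in $A_r$, so $d_F(a,A_r)\le r$.
\item If it is open and active, then $a\in A_r$.
\end{itemize}
Hence $a$ can be blocked only at an open inactive task. The active tasks of $a$ are its lowest ones, so the loop gets through all of them. This completes the induction.

\emph{Penalties.} An inactive task has $\pi_u<r$ and hence weight $\pi_u$. So blocked requests pay at most $W$ in total. If $d(u)>6\beta$, then $z^*_u\ge5/6$ by \eqref{eq:single}. Such requests pay at most $6\beta/5$ in total.

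\emph{Short paths.} The paths bought in line 4 at scale $r_{\min}$, and those bought for requests with no tasks, cost at most $3r_{\min}$ each. There are at most two per round, and at most $n$ of them have positive cost. They cost at most $2J\cdot3r_{\min}\le6\beta$ in total.

\emph{Other paths in line 4.} Suppose such a path at scale $r$ has positive cost. Just before the purchase, the component of $a$ contains an anchor in $A_{r/2}$ and none in $A_r$. Charge $3r$ to that anchor at scale $r/2$. From now on its component meets $A_r$, so it is never charged at that scale again. The total is at most $6\sum_rr|A_r|$.

\emph{Other $s_0$--$s_1$ paths.} Let $r$ be the largest scale of a task of $u$. Then $d(u)\le6r$, and both terminals are connected to $A_r$. A purchase of positive cost merges two components that meet $A_r$. This happens at most $|A_r|$ times, so the total is again at most $6\sum_rr|A_r|$.

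Finally, $\sum_rr|A_r|$ is at most $2c(H)$ plus the sum of $r_\tau$ over the open active tasks. The latter sum has expectation $\E[W]$. Adding $c(H)$ and the four contributions proves the lemma.
\end{proof}

The second lemma says that $x^*$ covers the new tasks, up to a small total weight. It is a version of the usual disjoint ball argument.

\begin{lemma}\label{lem:balls}
Summing over all tasks that are new when their request arrives,
\[
\E\Big[\sum_\tau w_\tau\,\big(1-x^*(\Gamma_\tau)\big)_+\Big]\le2L\beta .
\]
\end{lemma}

\begin{proof}
For a task $\tau=(a,r)$ of $u$, let $C_\tau:=\{v:c_v<r,\ d^\circ(a,v)\le r\}$. Follow any path $P$ from $a$ to the other terminal, up to the first node at which its cost exceeds $r$. All nodes of this prefix lie in $\Gamma_\tau\cup C_\tau$. So either $P$ meets $\Gamma_\tau$, or $c(P\cap C_\tau)\ge r$. The paths meeting $\Gamma_\tau$ carry flow at most $x^*(\Gamma_\tau)$, and therefore
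\begin{equation}\label{eq:ball}
r\,\big(1-x^*(\Gamma_\tau)\big)_+\le rz^*_u+\sum_{v\in C_\tau}c_vx^*_v .
\end{equation}

Two different new active tasks $(a,r)$ and $(a',r)$ have $d(a,a')>3r$. For different rounds this is the definition of newness, and within a round it holds because $d(u)>3r$. A node common to their sets $C$ would give $d(a,a')<3r$, so these sets are disjoint.

Now sum \eqref{eq:ball} over the new active tasks and take expectations. The left side becomes the quantity in the lemma. Each request has at most $2L$ tasks, each of weight at most $\pi_u$, so the first terms on the right contribute at most $2L\sum_u\pi_uz^*_u$. By disjointness, the second terms contribute at most $L\sum_vc_vx^*_v$.
\end{proof}

\section{Random Order in Polynomial Time}\label{sec:poly}

\subsection{The Algorithm}

Fix a parameter $D\ge e^8$. We maintain a probability distribution $p^t$ on the nodes of positive cost, with $p^1$ uniform, and set $x^t_v:=\beta p^t_v/c_v$. A task is \emph{light} in round $t$ if $x^t(\Gamma_\tau)<1/D$, and \emph{heavy} otherwise. After round $t$ we perform two steps.
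\begin{enumerate}
\item \textbf{Learn.} Let $\mathcal M_t$ be the set of new light tasks of $u_t$, and let $m_t$ be their total weight. Set
\[
y_v:=\sum_{\tau\in\mathcal M_t:\,v\in\Gamma_\tau}\frac{w_\tau}{c_v},\qquad p^{t+1}_v:=\frac{p^t_v\,(1+Dy_v)}{Z_t},
\]
where $Z_t$ is the normalizing constant.
\item \textbf{Cover.} Let $g_t$ be the total weight of the open tasks of $u_t$. Add each node $v$ to $H$ independently with probability $\min\{1,g_tx^t_v/\beta\}$.
\end{enumerate}
The Learn step never looks at $H$, a fact we use in Section~\ref{sec:rep}.

\subsection{The Analysis}

We bound the light and heavy tasks with separate potentials. Let $M:=\sum_tm_t$.

\begin{lemma}[Learning]\label{lem:learn}
For any arrival order,
\[
\E[M]\le\frac{8\beta\ln n}{\ln D}+4L\beta\qquad\text{and}\qquad\sum_vc_v\max_tx^t_v\le\beta+M .
\]
\end{lemma}

\begin{proof}
Since the tasks in $\mathcal M_t$ are light,
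\[
Z_t-1=\frac D\beta\sum_{\tau\in\mathcal M_t}w_\tau\,x^t(\Gamma_\tau)\le\frac{m_t}\beta .
\]
Also $Z_t\ge1$, so the increases of the coordinates of $p$ in round $t$ sum to at most $Z_t-1$. This proves the second claim.

Let $\Phi_L(t):=\sum_vc_vx^*_v\ln(1/p^t_v)$. This is nonnegative, and $\Phi_L(1)\le\beta\ln n$. By \eqref{eq:geo} we have $y_v\in[0,4]$, so concavity gives $\ln(1+Dy_v)\ge(y_v/4)\ln D$. Hence
\[
\Phi_L(t+1)-\Phi_L(t)\le\beta\ln Z_t-\frac{\ln D}4\sum_vc_vx^*_vy_v
\le m_t-\frac{\ln D}4\sum_{\tau\in\mathcal M_t}w_\tau\,x^*(\Gamma_\tau).
\]
Summing over $t$ and applying Lemma~\ref{lem:balls},
\[
0\le\beta\ln n+\E[M]-\frac{\ln D}4\big(\E[M]-2L\beta\big).
\]
The first claim follows because $\frac14\ln D-1\ge\frac18\ln D$.
\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
In random order, the tasks that are open and heavy on arrival have expected total weight at most $(2D+1)\beta\ln(1+4K)$.
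\end{lemma}

\begin{proof}
Condition on everything before round $t$, and let $N:=k-t+1$. Let $\rho_t$ be the total weight of the currently open tasks of the $N$ remaining requests, and let $\eta_t$ be the weight of the heavy ones among them. Since $u_t$ is uniform among these requests, $\E[g_t]=\rho_t/N$, and the heavy open tasks of $u_t$ have expected weight $\eta_t/N$.

Given $u_t$, the Cover step hits $\Gamma_\tau$ for a heavy task $\tau$ with probability at least
\[
1-e^{-g_t/(D\beta)}\ge\frac{g_t}{2D\beta},
\]
where we used $g_t\le4\beta\le D\beta$. A task leaves the sum $\rho_t$ when it is hit or when its request arrives, and no task ever enters. Therefore
\[
\E[\rho_t-\rho_{t+1}]\ge\frac{\eta_t}N\max\Big\{\frac{\rho_t}{2D\beta},\,1\Big\}\ge\frac{\eta_t}N\cdot\frac{\beta+\rho_t}{(2D+1)\beta}.
\]
Let $\Phi_C(t):=\beta\ln(1+\rho_t/\beta)$. By concavity,
\[
\E[\Phi_C(t)-\Phi_C(t+1)]\ge\frac{\beta\,\E[\rho_t-\rho_{t+1}]}{\beta+\rho_t}\ge\frac{\eta_t/N}{2D+1}.
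\]
Sum over $t$, using $\Phi_C\ge0$ and $\rho_1\le4K\beta$.
\end{proof}

\begin{proposition}\label{prop:poly}
Given $\beta\ge\lp$ and $K\ge k$, a polynomial-time algorithm has expected cost $O(\beta\,(\varphi(n,K)+\log K))$ in random order.
\end{proposition}

\begin{proof}
The Cover step of round $t$ has expected cost at most $g_t$, so $\E[c(H)]\le\E[W]$. Open tasks are new, so the light ones weigh at most $M$. Lemmas~\ref{lem:connect}, \ref{lem:learn} and \ref{lem:cover} bound the expected cost by
\[
O\Big(\beta\Big(\frac{\ln n}{\ln D}+D\ln K\Big)\Big).
\]
Put $y:=\ln n/\ln K$ and $D:=\lceil e^8+\sqrt y\rceil$. Then $D^2\ge2+y$, so $\ln n/\ln D\le2\varphi(n,K)$. It remains to bound $\sqrt y\ln K=\ln n/\sqrt y$. This is at most $\ln K$ if $y\le1$. Otherwise it is at most $2\varphi(n,K)$, since $\ln(2+y)\le2\sqrt y$.
\end{proof}

\section{Repeated Requests}\label{sec:rep}

In this section $K\ge n$, so $J=n$ and $L=O(\log n)$. We keep the Learn step with $D=\lceil e^8\rceil$, so that $\E[M]=O(\beta\log n)$. We replace the Cover step.

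\subsection{The Algorithm}

Fix an integer $\ell\ge1$. There are two sources of hubs.

\paragraph{Thresholds.}
Each node $v$ draws an independent exponential variable $\theta_v$ of rate $D\ell$. Before round $t$ we add to $H$ every $v$ with $x^t_v\ge\theta_v$.

\paragraph{Snapshots.}
For a node set $Y$, let $f_t(Y)$ be the total weight of the new tasks $\tau$ of $u_t$ with $\Gamma_\tau\cap Y=\emptyset$. We use a second learner, whose predictions are integral. Its construction is in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:chain}
Suppose $\beta\ge\opt$. One can compute distributions $\mu_t$ on node sets of cost at most $\beta$, with $\mu_t$ depending only on the new tasks of rounds before $t$, such that
\[
\E\Big[\sum_t\E_{Y\sim\mu_t}f_t(Y)\Big]=O(\beta\log n).
\]
\end{lemma}

\emph{Epoch} $j\ge0$ consists of the rounds $2^{\ell j}\le t<2^{\ell(j+1)}$. Before each epoch $j\ge1$, we pick a uniformly random round $t'$ of epoch $j-1$, draw $Y^j\sim\mu_{t'}$, and add $Y^j$ to $H$.

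\subsection{The Analysis}

Condition on all randomness except $\theta$. This fixes the new tasks, the vectors $x^t$ and the snapshots. Node $v$ crosses its threshold with probability at most $D\ell\max_tx^t_v$. The thresholds miss $\Gamma_\tau$ in round $t$ with probability at most $\exp(-D\ell\,x^t(\Gamma_\tau))$. With Lemma~\ref{lem:learn}, this gives two facts.
\begin{itemize}
\item[(T1)] The threshold hubs have expected cost $O(\ell\beta\log n)$.
\item[(T2)] Under this conditioning, a new heavy task is open with probability at most $e^{-\ell}$.
\end{itemize}

\begin{proposition}\label{prop:adv}
Given $\beta\ge\lp$, a polynomial-time algorithm has expected cost $O(\beta\log^2n)$ for any number of requests in any order.
\end{proposition}

\begin{proof}
Use thresholds alone, with $\ell=\lceil\ln n\rceil$. A terminal has at most one new active task of scale $r$, because it then joins $T_r$. So the new tasks have expected total weight at most $\sum_rnr\le2n\beta$. By (T2), $\E[W]\le\E[M]+2\beta$. Now apply (T1) and Lemma~\ref{lem:connect}.
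\end{proof}

\begin{proposition}\label{prop:sqrt}
Given $\beta\ge\opt$ and $K\ge\max\{k,n\}$, there is an algorithm with expected cost $O(\beta\sqrt{\log n\log K})$ in random order.
\end{proposition}

\begin{proof}
Use both sources of hubs. There are at most $(\log_2K)/\ell$ snapshots, each of cost at most $\beta$.

We bound the weight that the snapshots miss by an exchangeability argument, as in \cite{GKL24}. Let $t'<t$ and $Y\sim\mu_{t'}$. Every task of $u_t$ that is new in round $t$ was new at the start of round $t'$. Given $Y$ and the history before round $t'$, the requests $u_t$ and $u_{t'}$ have the same distribution. Hence $\E[f_t(Y)]\le\E[f_{t'}(Y)]$.

Epoch $j$ has at most $2^\ell$ times as many rounds as epoch $j-1$. Averaging over $t'$ and using Lemma~\ref{lem:chain},
\[
\sum_{j\ge1}\ \sum_{t\in\text{epoch }j}\E[f_t(Y^j)]\le2^\ell\,\E\Big[\sum_{t'}\E_{Y\sim\mu_{t'}}f_{t'}(Y)\Big]=O(2^\ell\beta\log n).
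\]
The tasks of epoch $0$ weigh at most $4\beta\cdot2^\ell$ in total. An open task of a later epoch is missed by that epoch's snapshot. So (T2) gives
\[
\E[W]\le\E[M]+e^{-\ell}\cdot O(2^\ell\beta\log n)=O(\beta\log n).
\]
By (T1) and Lemma~\ref{lem:connect}, the expected cost is $O(\beta(\ell\log n+(\log K)/\ell))$. Take $\ell=\lceil\sqrt{\ln K/\ln n}\,\rceil$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and \ref{thm:all}]
Given $\beta$ and $K$, choose whichever of greedy, Proposition~\ref{prop:poly} and Proposition~\ref{prop:adv} has the best guarantee. The expected cost is $O(\beta\,\alpha_{\poly}(n,K))$. If $K\le n$, then $\ln K\le\sqrt{\ln n\ln K}$. If $K>n$, we may also choose Proposition~\ref{prop:sqrt}. Either way we can achieve $O(\beta\,\alpha(n,K))$. Both $\alpha_{\poly}$ and $\alpha$ are nondecreasing in $K$, so Lemma~\ref{lem:double} removes the knowledge of $\beta$ and $K$. Lastly, for $k\le\poly(n)$ both $\ln k$ and $\sqrt{\ln n\ln k}$ are $O(\varphi(n,k))$.
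\end{proof}

\section{Lower Bounds}\label{sec:lb}

We work with unweighted \textsc{SetCover} on a known set system. It embeds in \nwst{} in the usual way: a free root is adjacent to a unit-cost node for each set, and this node is adjacent to a free node for each of its elements. By Yao's principle it suffices to consider deterministic algorithms on random inputs. We may assume that $n$ is large.

\subsection{Amplification}

Suppose we have $h$ groups of $s$ items each. To \emph{stagger} them means to make $(4s^2)^{h-p}$ copies of each item of group $p$. There are at most $(2s)^{2h}$ copies in all, and exactly $s$ if $h=1$. In a random order of the copies, let $t_p$ be the first arrival time from a group numbered $p$ or higher, and let $t_{h+1}=\infty$. Group $p$ is \emph{good} if all its items appear before $t_{p+1}$.

A given item of group $p$ fails to appear before $t_{p+1}$ with probability at most $s/(4s^2-1)$. By a union bound,
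\begin{equation}\label{eq:good}
\Pr[\text{group $p$ is good}]\ge1/2 .
\end{equation}

\begin{lemma}\label{lem:amp}
Let $U_1,\dots,U_h$ be independent random multisets, each of $s$ elements of a set system. Suppose that for each $p$, every online algorithm buys at least $a$ sets in expectation when $U_p$ arrives in random order. Then there are a system with at most $2^h$ times as many sets and elements, and a random input of at most $(2s)^{2h}$ requests ($s$ if $h=1$), on which every algorithm buys at least $ha/4$ sets in expectation. If $\bigcup_pU_p$ always has a cover by $q$ sets, then so does this input.
\end{lemma}

\begin{proof}
The new sets are pairs $(S,\omega)$ with $\omega\in\{0,1\}^h$. The new elements are pairs $(e,\omega')$, where $\omega'$ is a binary string of length less than $h$. The set contains the element if $e\in S$ and $\omega'$ is a prefix of $\omega$.

Draw $\omega^*\in\{0,1\}^h$ uniformly. Group $p$ consists of the items $(e,\omega^*_1\cdots\omega^*_{p-1})$ for $e\in U_p$. The input is obtained by staggering these groups. Pairing the sets of a cover of $\bigcup_pU_p$ with $\omega^*$ covers the input.

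Number the items of each group in order of first appearance, and call the resulting sequence of (group, number) pairs the \emph{pattern}. The numbering lists each $U_p$ in uniformly random order. The pattern, the $h$ lists and $\omega^*$ are independent.

Let $N_p$ count the sets bought before time $t_{p+1}$ whose strings agree with $\omega^*$ in the first $p-1$ bits. Fix $\omega^*$, all lists except the $p$th, and a pattern in which group $p$ is good. The first coordinates of the sets counted by $N_p$ are then the purchases of an online algorithm for the $p$th list. With \eqref{eq:good}, this gives $\E[N_p]\ge a/2$.

The arrivals before $t_{p+1}$ are independent of the bit $\omega^*_p$. So in expectation half of these $N_p$ sets first disagree with $\omega^*$ at position $p$. No set does so for two values of $p$, and the total is at least $ha/4$.
\end{proof}

\subsection{Distinct Terminals}

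\begin{proposition}\label{prop:lbsmall}
Every algorithm for random order \nwst{} with distinct terminals has ratio $\Omega(\min\{k,\varphi(n,k)\})$.
\end{proposition}

\begin{proof}
Fix integers $h,\lambda\ge1$. The elements are the triples in $[h]\times[\lambda]\times[\lambda]$. The sets are the graphs of all functions $[h]\times[\lambda]\to[\lambda]$. Draw such a function $\sigma$ uniformly, and let $U_p:=\{(p,j,\sigma(p,j)):j\in[\lambda]\}$. One set covers every $U_p$.

Suppose an algorithm buys $N$ sets on $U_p$. The last coordinate of each arrival is uniform given the past, so each arrival is already covered with probability at most $\E[N]/\lambda$. Hence $\E[N]\ge\lambda-\E[N]$, that is, $\E[N]\ge\lambda/2$. Lemma~\ref{lem:amp} gives ratio $h\lambda/8$.

To make the terminals distinct, replace each element by $(2\lambda)^{2h}$ twins. If an element was to be requested $i$ times, request its first $i$ twins. Here $i$ depends only on $p$, so an algorithm for the input with repeats can simulate the twins, and the bound persists. The graph has at most $1+(2\lambda)^{h\lambda}+(2\lambda)^{4h}\le(2\lambda)^{6h\lambda}$ nodes.

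Suppose first that $k\le n^{1/12}$, and choose
\[
\lambda:=\min\Big\{k,\Big\lfloor\frac{\ln n}{12\ln k}\Big\rfloor\Big\},\qquad
h:=\max\Big\{1,\Big\lfloor\frac{\ln k}{2\ln2\lambda}\Big\rfloor\Big\}.
\]
There are at most $k$ requests. Also $(2\lambda)^h\le2k\le k^2$, so there are at most $k^{12\lambda}\le n$ nodes. If $\lambda=k$, the ratio is $\Omega(k)$. Otherwise
\[
h\lambda\ge\frac{\lambda\ln k}{4\ln2\lambda}=\Omega(\varphi(n,k)).
\]
For larger $k$, the instance for $\lfloor n^{1/12}\rfloor$ requests gives $\Omega(\log n)$. This suffices because $\varphi(n,k)=O(\log n)$.
\end{proof}

\subsection{Repeated Terminals}

Fix $\lambda\ge1$, and let $\Sigma$ be a vector space over $\mathbb F_2$ with $\lambda^2\le|\Sigma|<2\lambda^2$. The next lemma encodes $\lambda^2$ secrets in labels of only $O(\lambda)$ bits. It is the cube scheme of \cite{CGKS98}, and we include its proof in Appendix~\ref{sec:deferred}.

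\begin{lemma}\label{lem:pir}
There are a number $q=2^{O(\lambda)}$, a label set $\Lambda$ of size $2^{O(\lambda)}$, and for each $e\in[\lambda^2]$ a perfect matching $M_e$ of $[q]$ and a map $\psi_e:\Lambda\to\Sigma$, with the following property. For every $\sigma\in\Sigma^{\lambda^2}$ there are labels $y_1,\dots,y_q$ such that $\psi_e(y_z)+\psi_e(y_{z'})=\sigma_e$ for all $e$ and all $(z,z')\in M_e$.
\end{lemma}

We turn these equations into covering constraints with a gadget of Lund and Yannakakis \cite{LY94}. Fix a family $\mathcal Z$ of $2^{O(\lambda)}$ subsets of $\Sigma$ with this property: whenever $P,Q\subseteq\Sigma$ are disjoint and $|P|+|Q|\le\lambda$, some $Z\in\mathcal Z$ contains $Q$ and avoids $P$. A random family works, because there are at most $(2|\Sigma|+1)^\lambda$ such pairs, and a random subset serves a given pair with probability at least $2^{-\lambda}$.

\begin{proposition}\label{prop:lblarge}
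For $k\ge n$, every algorithm for random order \nwst{} with repeated terminals has ratio $\Omega(\min\{\sqrt{\log n\log k},\log^2n\})$.
\end{proposition}

\begin{proof}
\emph{The set system.} Let $h\ge\lambda$ and $B:=\lceil h/\lambda\rceil$. The sets are the tuples $(z,y^1,\dots,y^B)\in[q]\times\Lambda^B$. We say that such a set is \emph{at} $z$. The elements are the tuples $(b,e,\varsigma,(z,z'),Z)$ with $b\in[B]$, $e\in[\lambda^2]$, $\varsigma\in\Sigma$, $(z,z')\in M_e$ and $Z\in\mathcal Z$. This element belongs exactly to
\begin{itemize}
\item the sets at $z$ with $\psi_e(y^b)\in Z$, and
\item the sets at $z'$ with $\psi_e(y^b)+\varsigma\notin Z$.
\end{itemize}
There are $2^{O(h)}$ sets and elements.

\emph{The input.} Draw independent uniform secrets $\sigma^b_e\in\Sigma$. The \emph{batch} of $(b,e)$ consists of all elements of the form $(b,e,\sigma^b_e,\cdot,\cdot)$, and has size $2^{O(\lambda)}$. Apply Lemma~\ref{lem:pir} to each vector $\sigma^b$. This gives one set at each $z$, and these $q$ sets cover all batches.

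Assign $\lambda$ batches to each $p\in[h]$, using no batch twice. Let $U_p$ be the result of staggering these $\lambda$ batches. The $U_p$ are independent and have a common size $s=2^{O(\lambda^2)}$.

\emph{The cost of one $U_p$.} Suppose an algorithm buys $N$ sets on $U_p$. Let $(b,e)$ be the $i$th batch of $U_p$, and let $t_i$ be its time from the definition of staggering. Call a pair of $M_e$ \emph{sparse} if at most $\lambda$ sets were bought at its two ends before time $t_i$. At least $q/2-N/\lambda$ pairs are sparse.

Condition on the secrets of the earlier batches and on the positions of all copies in the order, and suppose batch $i$ is good. The purchases before $t_i$ are now fixed, while $\sigma^b_e$ is uniform. For a sparse pair $(z,z')$, let $P$ be the set of values $\psi_e(y^b)$ of the purchased sets at $z$. Let $Q$ be the set of values $\psi_e(y^b)+\sigma^b_e$ of the purchased sets at $z'$. Then
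\[
\Pr[P\cap Q\ne\emptyset]\le\frac{(\lambda/2)^2}{|\Sigma|}\le\frac14 .
\]
If $P$ and $Q$ are disjoint, some $Z\in\mathcal Z$ yields an element of the batch that none of these sets covers. The algorithm must then buy a set at $z$ or $z'$ during $[t_i,t_{i+1})$.

These purchases are distinct for different pairs and batches. Summing over $i$ and using \eqref{eq:good},
\[
\E[N]\ge\frac34\Big(\frac{\lambda q}4-\E[N]\Big),\qquad\text{so}\qquad\E[N]\ge\frac{\lambda q}{10}.
\]

\emph{Parameters.} Lemma~\ref{lem:amp} gives ratio $h\lambda/40$ with at most $2^{Ch}$ nodes and $2^{Ch\lambda^2}$ requests, for an absolute constant $C$. Take $h:=\lfloor(\log_2n)/C\rfloor$ and $\lambda:=\min\{h,\lfloor\sqrt{\log k/\log n}\rfloor\}$.
\end{proof}

Propositions~\ref{prop:lbsmall} and \ref{prop:lblarge} complete the proofs of Theorems~\ref{thm:main} and \ref{thm:all}. Indeed, $\alpha(n,k)$ is $O(\min\{k,\varphi(n,k)\})$ for $k\le n$, and $O(\min\{\sqrt{\log n\log k},\log^2n\})$ for $k\ge n$. Corollary~\ref{cor:adv} follows as well, because an algorithm for adversarial order can ignore repeats and keeps its guarantee in random order for every $k$.

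\subsection{Polynomial-Time Algorithms}

The last bound is Korman's argument \cite{Kor04}, combined with staggering.

\begin{proposition}\label{prop:hard}
Let $k(n)\ge n$, with $\lfloor\log_2k(n)\rfloor$ computable in time $\poly(n)$. Unless $\mathsf{NP}\subseteq\mathsf{BPTIME}(n^{O(\log n)})$, no polynomial-time algorithm for random order \nwst{} with repeated terminals has ratio $o(\min\{\log k(n),\log^2n\})$ on instances with at most $n$ nodes and $k(n)$ requests.
\end{proposition}

\begin{proof}
For some constant $\gamma>0$, the following problem is $\mathsf{NP}$-hard \cite{RS97,DS14}. Given $q$ and a system with at most $s$ sets and $s$ elements, distinguish the case that a cover of size $q$ exists from the case that every cover has more than $\gamma q\log s$ sets.

Let $n:=s^3$, and let $h$ be the largest integer with $2^h\le s$ and $(2s)^{2h}\le2^{\lfloor\log_2k(n)\rfloor}$. Apply Lemma~\ref{lem:amp} with every $U_p$ equal to the ground set, padded to size $s$ with repeats. For large $s$ the instance has at most $n$ nodes and $k(n)$ requests, and it can be sampled in time $s^{O(\log s)}$.

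In the first case $\opt\le q$. In the second case every algorithm has expected cost $\Omega(qh\log s)=\Omega(q\min\{\log k(n),\log^2n\})$. Costs are at most $n$, so polynomially many runs of the assumed algorithm distinguish the two cases with bounded error.
\end{proof}

\section{Conclusion}

Random order node-weighted Steiner tree and forest have the same optimal competitive ratio up to constants, and penalties do not change it. For polynomially many requests it is attained efficiently. For longer inputs, efficient and unrestricted algorithms separate, subject to the assumption in Proposition~\ref{prop:hard}. Since the reduction of Section~\ref{sec:red} works in any arrival order, it may be useful in other online models.

\appendix

\section{Deferred Proofs}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Write the scales as $r_i=\beta2^{-i}$ for $0\le i<L$. Let $V_i:=\{v:r_i\le c_v<r_{i-1}\}$, where $r_{-1}=\infty$. Split $f_t=\sum_if_{t,i}$ by the scale of the task. Then $0\le f_{t,i}\le2r_i$, and $f_{t,i}(Y)$ depends only on $Y\cap(V_0\cup\dots\cup V_i)$.

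\emph{The learner.} Form a tree whose vertices at depth $j\le L$ are the tuples $y=(Y_0,\dots,Y_{j-1})$ with $Y_i\subseteq V_i$ and total cost at most $\beta$. A child appends one more set. We identify a leaf with the union of its sets. Put $\Psi_t:=0$ at the leaves. For $y$ at depth $j<L$, put
\[
\Psi_t(y):=-16r_j\ln\sum_{y'=(y,Y_j)}n^{-|Y_j|}\exp\Big(-\frac{\Psi_t(y')+\sum_{t'\le t}f_{t',j}(y')}{16r_j}\Big).
\]
To sample from $\mu_t$, walk down from the root, choosing each child with probability proportional to its term in the sum that defines $\Psi_{t-1}$.

\emph{One round.} Let $\Delta:=\Psi_t-\Psi_{t-1}$. With expectations taken over this walk,
\[
\Delta(y)=-16r_j\ln\E_{y'}\exp\Big(-\frac{f_{t,j}(y')+\Delta(y')}{16r_j}\Big).
\]
Let $\gamma_{j,i}:=1-\frac14\sum_{l=j}^ir_i/r_l$, which lies in $[1/2,1]$. An empty sum gives $\gamma_{j+1,j}=1$. We claim that
\begin{equation}\label{eq:chain}
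\Delta(y)\ge\sum_{i\ge j}\gamma_{j,i}\,\E[f_{t,i}\mid y]\qquad\text{for $y$ at depth $j$.}
\end{equation}
This is trivial at the leaves. For the inductive step let $g_i:=\E[f_{t,i}\mid y']$ and $X:=\sum_{i\ge j}\gamma_{j+1,i}\,g_i$. By induction, $0\le X\le f_{t,j}(y')+\Delta(y')$. Moreover,
\[
X^2\le2\sum_{i\ge j}g_i\sum_{l\ge i}g_l\le8\sum_{i\ge j}r_ig_i .
\]
Using $-\ln a\ge1-a$ and $e^{-a}\le1-a+a^2/2$ for $a\ge0$,
\[
\Delta(y)\ge\E[X]-\frac{\E[X^2]}{32r_j}\ge\sum_{i\ge j}\Big(\gamma_{j+1,i}-\frac{r_i}{4r_j}\Big)\E[g_i].
\]
This is \eqref{eq:chain}. At the root it gives $\E_{Y\sim\mu_t}f_t(Y)\le2\Delta(\mathrm{root})$.

\emph{Summing up.} Let $Y^*$ be the part of an optimal integral solution that lies in $\bigcup_iV_i$. Keeping only the terms on the path to $Y^*$ gives
\[
\Psi_k(\mathrm{root})\le\sum_tf_t(Y^*)+16\ln n\sum_jr_j|Y^*\cap V_j|\le\sum_tf_t(Y^*)+16\beta\ln n .
\]
Since $\sum_{Y_j}n^{-|Y_j|}\le(1+1/n)^n\le e$, we also have $\Psi_0(\mathrm{root})\ge-16\sum_jr_j\ge-32\beta$. Lemma~\ref{lem:balls}, applied to the integral solution, gives $\E\sum_tf_t(Y^*)\le2L\beta$. The total expected loss is therefore at most $4L\beta+32\beta\ln n+64\beta$.
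\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pir}]
Let $A:=\lceil\lambda^{2/3}\rceil$. Identify the indices $e$ with distinct triples in $[A]^3$, and set $\sigma$ to zero on the other triples. Let $q:=2^{3A}$, and identify $[q]$ with $(\mathbb F_2^A)^3$. Consider the trilinear map
\[
\chi(z):=\sum_{i,j,l}z_{1,i}\,z_{2,j}\,z_{3,l}\,\sigma_{(i,j,l)}\in\Sigma .
\]
The label $y_z$ lists the value of $\chi$ at $z$ and at the $3A$ points obtained by flipping one bit of $z$. Thus $\Lambda=\Sigma^{3A+1}$, and $\log|\Lambda|=O(\lambda^{2/3}\log2\lambda)=O(\lambda)$.

For $e=(i,j,l)$, the matching $M_e$ pairs $z$ with the point $z'$ obtained by flipping the three bits $(1,i)$, $(2,j)$ and $(3,l)$. The map $\psi_e$ adds four entries of a label: the one for the point itself, and those for these three single flips. Then $\psi_e(y_z)+\psi_e(y_{z'})$ is the sum of $\chi$ over all eight corners of the subcube spanned by the three bits. By trilinearity in characteristic two, this sum is $\sigma_e$.
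\end{proof}

\section{Runtime}

Consider a round of the algorithms in Propositions~\ref{prop:poly} and \ref{prop:adv}. Shortest path computations from the two terminals determine all sets $\Gamma_\tau$ and all distances $d(a,T_r)$, with $O(nL)$ further operations. \textsc{Connect} needs $O(L)$ more shortest path computations. The Learn step and the choice of hubs take $O(nL)$ operations. As $L=O(\log n)$, the total on a connected graph is $\tilde O(k|E|)$ arithmetic operations. For rational input, the unnormalized weights are products of at most $k$ rationals, so they have polynomial length. The restarts below do not change these bounds.

\section{Guess-and-Double}\label{sec:double}

\begin{lemma}\label{lem:double}
Let $B$ denote either $\lp$ or $\opt$, and let $R(K)>0$ be nondecreasing and bounded. Suppose that for every $\beta>0$ and $2\le K\le\infty$, some algorithm has expected cost at most $\beta R(K)$ on all random order instances with $B\le\beta$ and $k\le K$. Then an algorithm given neither parameter has expected cost $O(R(\max\{k,2\}))\cdot B$.
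\end{lemma}

\begin{proof}
Suppose first that $K$ is known. Serve requests for free until one has positive greedy cost. Serve that one greedily, set $\beta$ to its greedy cost, and start a copy of the algorithm with guess $\beta$.

Whenever serving a request $u$ would push the current copy's cost above $4\beta R(K)$, discard the copy and serve $u$ greedily instead. Then replace $\beta$ by the larger of $2\beta$ and the greedy cost of $u$, and start a fresh copy on the following requests. The guesses at least double each time. So the total cost is at most $2(4R(K)+1)$ times the last guess.

Greedy costs are at most $B$. Hence the first guess that reaches $B$ is at most $2B$, and later guesses double exactly. Given the past, each copy receives the remaining requests in random order, and their optimum is at most $B$. By Markov's inequality, a copy with $\beta\ge B$ is discarded with probability at most $1/4$. The last guess therefore has expectation at most $2B\sum_{j\ge0}2^j4^{-j}=4B$. We may assume $R\ge1$, so the expected cost is $O(R(K))\cdot B$.

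If $K$ is unknown, put round $t$ in block $j$ when $2^{j-1}<R(\max\{t,2\})\le2^j$. The blocks are fixed intervals of time. Run the procedure above afresh on each block, with $K$ equal to the larger of $2$ and the block's last round, possibly $\infty$. Given which requests fall in a block, they arrive in random order and have optimum at most $B$. So block $j$ costs $O(2^j)\cdot B$ in expectation. Summing over the blocks reached by round $k$ proves the lemma.
\end{proof}

\end{document}
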